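# The Detector Cost of General Photon Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-number resolving detectors (PNRDs) supply the non-Gaussianity in most optical schemes for Gottesman–Kitaev–Preskill (GKP) state generation. Budinger, Andersen, and van Loock recently bounded the required resources using the expected Wigner logarithmic negativity. Their bound is numerical for one PNRD, conjectural for several, and saturates as the GKP target improves. In this work, we prove two lower bounds on the number $k$ of PNRDs that hold for general targets, unlimited squeezing, and arbitrary Gaussian feed-forward. For a GKP state of effective squeezing $\Delta$, the first gives $k\geq\log_2(1/\Delta)-11$, whatever the photon numbers and success probability. This is optimal up to an additive constant, and $O(\log(1/\Delta))$ ideal PNRDs suffice even without post-selection. The second shows that deterministic generation with detectors of efficiency $\eta$ needs $k\geq\frac{1-\eta}{\eta}\big(\frac{1}{2\Delta^2}-1.7\big)$. Any fixed detector loss therefore raises the cost exponentially, from $\log(1/\Delta)$ to at least $\Delta^{-2}$.

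## I. Introduction

Continuous-variable optical architectures for fault-tolerant quantum computing consume GKP states [1] in every clock cycle [2]. These states can be heralded by counting photons on part of a Gaussian state, as in Gaussian Boson Sampling (GBS) [3,4]. High rates additionally call for feed-forward, typically by generating cat states [5] and breeding them [6,7]. Simulations show that breeding is sensitive to photon loss [8]. This raises the question of how many detectors any setup needs, and whether a better design could remove the sensitivity.

Budinger, Andersen, and van Loock [9] approached this question by comparing the Wigner logarithmic negativity (WLN) of the target with the expected WLN (xWLN) of a setup. They maximised the xWLN numerically for one PNRD and conjectured that $k$ PNRDs give at most $k$ times as much. However, the WLN of a GKP qunaught state tends to $\ln 2$, so the resulting bound cannot grow with the quality of the target.

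Other known bounds count different resources. The approximate stellar rank [10] and the Gaussian extent [11] bound numbers of photons or cat states, whereas a single PNRD can register arbitrarily many photons. The symplectic rank [12] is at most one for a single-mode target. Parameter counting [4,13] concerns the exact generation of generic states. The logarithmic GKP circuit complexity of Ref. [14] charges for Gaussian gates of bounded strength. Further limits follow from the stellar decomposition of a given lossy Gaussian state [15] and from phase-space majorization [16]. To our knowledge, no diverging bound on the number of detectors for approximate GKP states has been given when Gaussian operations and photon numbers are unrestricted.

In this work, we derive two such bounds. The first uses a polynomial nullifier whose degree depends only on $k$. The second uses the non-Gaussian energy [17], whose monotonicity under Gaussian protocols is due to Li, Turner, Mele, and Adesso [18]. We bound how much of it a lossy detector can create and how much a GKP state must contain. We also prove the lossless case of the conjecture of Ref. [9] up to an additive constant per detector.

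Section II describes the setups and their outputs. Section III A treats the xWLN, Secs. III B and III C state the two bounds, and Sec. III D applies them to GKP states. The derivations are given in the appendices.

## II. State Representation

We use $\hbar=2$, so that $\hat x=\hat a+\hat a^\dagger$ and $[\hat x,\hat p]=2i$. As in Ref. [9], a state heralded by PNRDs from a Gaussian state is called photon-subtracted Gaussian (PSG).

### A. General adaptive setup

A *$k$-detector setup* is a finite sequence of the following steps:

- adding a vacuum mode or discarding a mode;
- applying a Gaussian unitary of any strength;
- measuring a mode by homodyne detection;
- measuring a mode with a PNRD, at most $k$ times per run.

Measurements are destructive, and each step may depend on earlier results and on classical randomness. At the end, a run is accepted or rejected. We write $P>0$ for the acceptance probability and $\rho$ for the average accepted output.

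Gaussian channels and measurements are included through their dilations. So are multiplexing and the compact, composite, and hybrid setups of Ref. [9], with every use of a detector counted. A PNRD has *efficiency* $\eta$ if it is preceded by a loss channel of transmissivity $\eta$.

Measuring the discarded modes by homodyne detection, and ignoring the results, leaves $\rho$ unchanged. Given all results, the state is then pure at every step; we call this a *branch*. Within a branch, all operations are fixed and the Fock projections can be moved to the end. The other steps map pure Gaussian states to pure Gaussian states. Hence $\rho$ is a mixture of pure PSG states with at most $k$ detectors each.

### B. Photon-subtracted Gaussian state

*Pure states.* The Bargmann function of a pure Gaussian state is the exponential of a quadratic polynomial. Detecting the pattern $\mathbf n$ on $k$ of its $k+1$ modes leaves [4]

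$$
F_\psi(z)=e^{g(z)}H_{\mathbf n}(\mathbf cz+\mathbf b),\qquad
H_{\mathbf n}(\mathbf y)=\partial_{\mathbf w}^{\mathbf n}\,e^{\frac12\mathbf w^TM\mathbf w+\mathbf w^T\mathbf y}\Big|_{\mathbf w=0},\tag{1}
$$

where $g$ is quadratic, $M$ is complex symmetric, and $\mathbf b,\mathbf c\in\mathbb C^k$. The degree of $H_{\mathbf n}$ grows with the photon number. Nevertheless, for every $\mathbf n$ there is a nonzero polynomial $\hat\Pi$ in $\hat a^\dagger$ and $\hat a$ with

$$
\hat\Pi|\psi\rangle=0,\qquad \deg\hat\Pi<2^{k+1}.\tag{2}
$$

For a Fock state, one may take $\hat\Pi=\hat a^\dagger\hat a-n$. The general case is derived in App. A.

*Photon loss.* For any state $\tau$ of finite energy, the smallest mean photon number reachable by Gaussian unitaries $U$ is

$$
\mathcal E(\tau)=\min_U\operatorname{Tr}\big[U\tau U^\dagger\hat N\big]=\sum_j\frac{\nu_j-1}{2},\tag{3}
$$

where $\nu_j$ are the symplectic eigenvalues of its covariance matrix.

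Consider now a *GBS-like setup* as in Ref. [9]. It sends $k+m$ squeezed vacua, with variances at least $e^{-\xi}$, through uniform loss $\eta$, a passive network, and displacements. Then $k$ modes are measured by PNRDs. Set

$$
v=\eta e^{-\xi}+1-\eta,\qquad \bar n=\frac{(1-v)^2}{4v},\qquad \ell=\min(k,m).\tag{4}
$$

Each lossy input is a randomly displaced pure squeezed vacuum with variances at least $v$. Fix these displacements. Apart from displacements, every mode then carries at most $\bar n$ photons on average, both before and after the network.

Up to local Gaussian unitaries, this pure state consists of $\ell$ two-mode squeezed pairs and vacua [19]. The measured and unmeasured subsystems thus have the same $\mathcal E$. Evaluating it on the smaller one gives, for the reduced state $\tau_B$ of the unmeasured modes,

$$
\mathcal E(\tau_B)=\sum_{j=1}^{\ell}\frac{\nu_j-1}{2}\leq\ell\,\bar n.\tag{5}
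$$

## III. Applications

### A. Expected Wigner logarithmic negativity

The WLN of a state with Wigner function $W$ is $\ln\|W\|_1$ [20], and $\mathrm{xWLN}=\sum_{\mathbf n}P_{\mathbf n}\ln\|W_{\mathbf n}\|_1$ is its average over the heralded outputs [9]. In App. B we show that every GBS-like setup obeys

$$
\mathrm{xWLN}\leq\frac{\ell}{2}\ln\!\left(v+\frac1v\right).\tag{6}
$$

Without loss, the right-hand side is at most $\frac k2(\xi+\ln2)$.

For comparison, take $k$ independent two-mode squeezed states. Each heralds a Fock state $|n\rangle$, with $n$ geometrically distributed with mean $\sinh^2(\xi/2)$, so that $\mathbb E\ln(n+1)\geq\xi-O(1)$. Its Wigner function satisfies $\|W\|_1=\frac12\int_0^\infty|L_n(y)|e^{-y/2}dy\geq c\sqrt{n+1}$ for an absolute constant $c>0$ [21]. This setup therefore reaches an xWLN of $k(\xi/2-O(1))$.

Independent Fock-like setups are thus optimal without loss, as conjectured in Ref. [9], up to a constant per detector that does not depend on $\xi$. Since the WLN of the GKP target saturates, a growing bound on $k$ requires other quantities.

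### B. Resource bound for ideal PNRDs

Equation (2) limits how evenly a PSG state can fill a large region of phase space. To quantify this, let $Q_\sigma(\alpha)=\langle\alpha|\sigma|\alpha\rangle/\pi$ be the Husimi function of a single-mode state $\sigma$, and define

$$
\mathcal L(\sigma)=\inf_{f\geq Q_\sigma}\int|\nabla f|\,d^2\alpha,\tag{7}
$$

where $f$ is integrable and continuously differentiable. This quantity is small for states that are spread out in both quadratures. For instance, $Q_\sigma\leq c\,e^{-|\alpha|^2/R^2}/(\pi R^2)$ implies $\mathcal L(\sigma)\leq c\sqrt\pi/R$.

**First bound.** *For every $k$-detector setup with a single-mode output $\rho$, and every state $\sigma$,*

$$
\operatorname{Tr}[\sigma\rho]\leq163\cdot2^k\,\mathcal L(\sigma).\tag{8}
$$

The derivation is in App. C. Reaching fidelity $F$ with a pure target $\sigma$ thus requires $k\geq\log_2[F/(163\,\mathcal L(\sigma))]$. No amount of squeezing, detected photons, or post-selection avoids this.

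### C. Resource bound for lossy PNRDs

For pure states, $\mathcal E$ is the non-Gaussian energy [17]. It is additive and vanishes exactly on Gaussian states. Let $\mathcal N(\rho)$ be its convex roof, that is, the infimum of the average of $\mathcal E$ over pure-state decompositions of $\rho$ [18].

In analogy with the xWLN, let $\mathrm x\mathcal N$ be the average of $\mathcal N$ over the conditional outputs of a setup. Since $\mathcal N$ is convex and non-negative, $P\,\mathcal N(\rho)\leq\mathrm x\mathcal N$.

**Second bound.** *For every $k$-detector setup whose PNRDs have efficiency $\eta<1$, with any number of output modes,*

$$
P\,\mathcal N(\rho)\leq\mathrm x\mathcal N\leq\frac{k\,\eta}{1-\eta}.\tag{9}
$$

*For a GBS-like setup followed by any adaptive Gaussian processing,*

$$
P\,\mathcal N(\rho)\leq\mathrm x\mathcal N\leq\min(k,m)\,\bar n.\tag{10}
$$

Both are derived in App. D. In Eq. (9), all components other than the detectors may be ideal. For $\eta=1$, the bound on $\mathrm x\mathcal N$ in Eq. (10) is attained by $k$ two-mode squeezed states, because $\mathcal E(|n\rangle)=n$. For this measure, independent Fock-like setups are exactly optimal among lossless GBS-like setups.

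### D. GKP-like states

The qunaught state has the commuting stabilisers $S_1=e^{i\sqrt\pi\hat x}$ and $S_2=e^{i\sqrt\pi\hat p}$. We measure the quality of $\rho$ by its effective squeezing $\Delta$ [22], defined by

$$
s_j=|\operatorname{Tr}\rho S_j|=e^{-\pi\Delta_j^2/2},\qquad\Delta^2=\tfrac12(\Delta_1^2+\Delta_2^2).\tag{11}
$$

In decibels it is $-10\log_{10}\Delta^2$. No particular envelope or peak shape is assumed.

*Ideal PNRDs.* A state with small $\Delta$ has a large overlap with a mixture of its own lattice translates. Applying Eq. (8) to this mixture (App. E) shows that every $k$-detector setup obeys

$$
\Delta\geq2^{-k-11}.\tag{12}
$$

Conversely, there is a constant $C$ such that, for all sufficiently large $k$, setups with $k$ ideal PNRDs achieve

$$
\Delta\leq C\,2^{-k}\ \ \text{with }P>0,\qquad\qquad\Delta\leq C\,2^{-k/12}\ \ \text{with }P=1.\tag{13}
$$

They are constructed in App. F from known ingredients: photon-subtracted cat states [5], peak doubling [23], breeding as phase estimation [7], and phase estimation with random multiples [24]. Their squeezing is finite, but we do not bound it.

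The minimal number of ideal PNRDs is therefore $\log_2(1/\Delta)+O(1)$ with post-selection, which corresponds asymptotically to $6.02$ dB per detector. Without post-selection it is $\Theta(\log(1/\Delta))$.

*Loss tolerance.* An uncertainty relation between quadratures and stabilisers (App. E) gives, for every single-mode state,

$$
\mathcal N(\rho)\geq\frac1{2\Delta^2}-1.7.\tag{14}
$$

Together with Eq. (9), this yields

$$
k\geq P\,\frac{1-\eta}{\eta}\left(\frac1{2\Delta^2}-1.7\right).\tag{15}
$$

At fixed $P$ and $\eta<1$, the cost is exponentially larger than in Eq. (13). Keeping a logarithmic detector count requires $1-\eta=O(\Delta^2\log(1/\Delta))$, whatever feed-forward or multiplexing is used.

For GBS-like setups with Gaussian processing, Eq. (10) replaces $\eta/(1-\eta)$ by $\bar n$. The GKP example of Ref. [9] has $12.5$ dB of offline squeezing and $\eta=0.95$, so $\bar n\approx1.94$. Deterministic generation at $9.75$, $15$, and $20$ dB then requires at least $2$, $8$, and $25$ PNRDs, respectively. Over the same range, the WLN of the target only moves from $0.68$ [9] towards $\ln2\approx0.69$.

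A compact setup with $m=1$ is restricted further. It obeys $P\,\big(\frac1{2\Delta^2}-1.7\big)\leq\bar n$ for any number of detectors.

## IV. Conclusion

We have proved two lower bounds on the number of PNRDs needed to generate a target state, valid for all adaptive Gaussian circuits. Unlike the bound based on the xWLN, both diverge as a GKP target improves. The first determines the post-selected cost with ideal detectors up to an additive constant, and the deterministic cost up to a constant factor. The second shows that detector loss alone rules out logarithmic cost at any fixed success probability.

The constant in Eq. (12) is too large to constrain present experiments, so that result concerns scaling. Equation (10) is the most restrictive one at realistic parameters. It remains open whether lossy detectors can attain the $\Delta^{-2}$ scaling, whether the factor $12$ in Eq. (13) can be lowered to $1$, and whether the xWLN conjecture of Ref. [9] holds exactly.

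## Appendix A: Derivation of Equation (2)

We use a dimension count of the kind familiar from holonomic functions [25]. Let $\partial_j=\partial/\partial y_j$. The definition in Eq. (1) gives $\partial_jH_{\mathbf n}=n_jH_{\mathbf n-\mathbf e_j}$ and $H_{\mathbf n+\mathbf e_j}=(y_j+(M\partial)_j)H_{\mathbf n}$. Hence $H=H_{\mathbf n}$ satisfies

$$
q_j(\partial)H=(n_j-y_j\partial_j)H,\qquad q_j(\boldsymbol\zeta)=\zeta_j(M\boldsymbol\zeta)_j,\qquad j=1,\dots,k.\tag{A1}
$$

Assume first that all principal minors of $M$ are nonzero. A common zero of the $q_j$ with non-empty support $J$ would satisfy $M_{JJ}\boldsymbol\zeta_J=0$, so the origin is the only common zero. By Bézout's theorem, the graded algebra $\mathbb C[\boldsymbol\zeta]/(q_1,\dots,q_k)$ has dimension $2^k$. Choose a basis of monomials $m_1,\dots,m_{2^k}$.

Every monomial of degree $r$ equals a linear combination of the $m_i$ plus $\sum_jr_jq_j$, where each $r_j$ is zero or homogeneous of degree $r-2$. By Eq. (A1), $r_j(\partial)q_j(\partial)H$ is a sum of derivatives of $H$ of order at most $r-1$, with coefficients affine in $\mathbf y$. Induction on $r$ shows that every derivative of $H$ of order $r$ has the form

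$$
\sum_{i=1}^{2^k}g_i(\mathbf y)\,m_i(\partial)H,\qquad\deg g_i\leq r.
$$

Put $h(z)=H(\mathbf cz+\mathbf b)$. The functions $z^t\partial_z^rh$ with $t+r\leq d$ therefore lie in a space of dimension at most $2^k(d+1)$. There are $(d+1)(d+2)/2$ of them, which exceeds this dimension for $d=2^{k+1}-1$. So they satisfy a nontrivial linear relation.

A general $M$ is a limit of symmetric matrices with nonzero principal minors. Normalise the coefficient vectors of the corresponding relations and pass to a convergent subsequence. Since $h$ is polynomial in $M$, the limit is a nontrivial relation for $M$.

Finally, the invertible substitution $\partial_z\mapsto\partial_z-g'(z)$ preserves the degree and turns the relation for $h$ into one for $F_\psi=e^gh$. Identifying $z=\hat a^\dagger$ and $\partial_z=\hat a$ gives Eq. (2).

## Appendix B: Derivation of Equation (6)

Fix the random displacements as in Sec. II B. Gaussian unitaries and vacuum factors do not change $\|W\|_1$. We may thus take $\tau_B$ to be a product of $\ell$ thermal states with variances $\nu_j$, which the PNRDs decompose into pure states.

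For a pure state, Plancherel's theorem gives

$$
(4\pi)^\ell\int W^2\,d\mathbf p=\int|\psi(\mathbf x+\mathbf y/2)|^2\,|\psi(\mathbf x-\mathbf y/2)|^2\,d\mathbf y.
$$

This is the density of the mean of two independent position measurements. By a passive rotation, we obtain for every $\boldsymbol\lambda\in\mathbb R^{2\ell}$

$$
(4\pi)^\ell\int W^2e^{\boldsymbol\lambda\cdot\mathbf q}\,d\mathbf q=\big\langle e^{\boldsymbol\lambda\cdot\hat{\mathbf q}/2}\big\rangle^2\leq\big\langle e^{\boldsymbol\lambda\cdot\hat{\mathbf q}}\big\rangle.
$$

Averaged over $\mathbf n$, the right-hand side is $\exp(\frac12\sum_j\nu_j|\boldsymbol\lambda_j|^2)$. Now average over centred Gaussian $\boldsymbol\lambda_j\in\mathbb R^2$ with covariance $I_2/(2\nu_j)$. This gives

$$
(4\pi)^\ell\sum_{\mathbf n}P_{\mathbf n}\int W_{\mathbf n}^2\,e^{\sum_j|\mathbf q_j|^2/(4\nu_j)}\,d\mathbf q\leq2^\ell.
$$

The reciprocal of the weight integrates to $\prod_j4\pi\nu_j$. The Cauchy–Schwarz inequality, the inequality of arithmetic and geometric means, and Eq. (5) then yield

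$$
\sum_{\mathbf n}P_{\mathbf n}\|W_{\mathbf n}\|_1^2\leq\prod_j2\nu_j\leq(4\bar n+2)^\ell=(v+1/v)^\ell.
$$

The mean of $\|W\|_1$ is thus at most $(v+1/v)^{\ell/2}$. By the triangle inequality, this remains true when the random displacements are forgotten. Concavity of the logarithm gives Eq. (6).

## Appendix C: Derivation of Equation (8)

By linearity and Sec. II, it suffices to treat a pure PSG state $\psi$ with a nullifier $\hat\Pi$ of degree $d<2^{k+1}$. Its symbol $\Pi(\alpha)=\langle\alpha|\hat\Pi|\alpha\rangle$ is a nonzero polynomial of degree $d$ in $\alpha$ and $\bar\alpha$. We ignore its zero set, which has measure zero.

With the displacement operator $D(\alpha)$, define $\psi_j(\alpha)=\pi^{-1/2}\langle j|D(\alpha)^\dagger|\psi\rangle$. Each $\psi_j$ has unit norm in $L^2(d^2\alpha)$. Expanding $\langle\alpha|\hat\Pi|\psi\rangle=0$ in normal order gives

$$
\psi_0=-\sum_{j=1}^d\frac{\partial_\alpha^j\Pi}{\sqrt{j!}\,\Pi}\,\psi_j.\tag{C1}
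$$

We show that these coefficients are small outside a thin set.

*Restriction to lines.* For a direction $\theta$ and real $r$, factorise

$$
\frac{\Pi(\alpha+re^{i\theta})}{\Pi(\alpha)}=\prod_i(1+rw_i)=\sum_je_j(\theta)\,r^j,
$$

and set

$$
T_\theta(\alpha)=\max\Big\{\Big|\sum_iw_i\Big|,\ \Big(\sum_i|w_i|^2\Big)^{1/2}\Big\}.
$$

Along a line of direction $\theta$ with arc length $x$, we have $w_i=1/(x-z_i)$, where the $z_i$ are the $d'\leq d$ complex roots of $\Pi$ on that line. We need the estimate

$$
|\{x:T_\theta>t\}|\leq8d/t.\tag{C2}
$$

Estimates of this type are classical [26], and we include a proof.

For the first entry of the maximum, reflect all roots into the closed lower half-plane. This does not decrease $|\sum_iw_i|$ on the real axis. The function $G(z)=\sum_i(z-z_i)^{-1}$ then maps the upper half-plane to the lower one. Hence $u=\frac2\pi\arg\frac{t-G}{t+G}$ is bounded, non-negative, and harmonic there, with boundary values at least $1$ where $|G|>t$. The Poisson formula gives

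$$
|\{x:|G|>t\}|\leq\int u(x)\,dx=\lim_{y\to\infty}\pi y\,u(iy)=4d'/t.
$$

For the second entry, remove the intervals $|x-\operatorname{Re}z_i|<1/t$, which have total length at most $2d/t$. The integral of $\sum_i|w_i|^2$ over the rest is at most $2dt$. There the sum exceeds $t^2$ on a set of length at most $2d/t$. Adding the three contributions proves Eq. (C2).

*Taylor coefficients.* Writing $T=T_\theta$, we claim

$$
\sqrt{j!}\,|e_j(\theta)|\leq(2T)^j.\tag{C3}
$$

All power sums obey $|\sum_iw_i^l|\leq T^l$, so Newton's identities give $|e_j|\leq T^j$ by induction. This settles $j\leq8$, where $j!\leq4^j$.

For $j\geq9$, note that $|1+w|\leq e^{\operatorname{Re}w+|w|^2/2}$ bounds the product by $e^{|r|T+|r|^2T^2/2}$ for complex $r$. Cauchy's estimate at $|r|=\sqrt j/T$, together with $j!\leq e\sqrt j\,(j/e)^j$, gives

$$
\sqrt{j!}\,|e_j|\leq e^{\sqrt j}(e\sqrt j)^{1/2}\,T^j\leq e^{3\sqrt j/2}\,T^j\leq e^{j/2}\,T^j\leq(2T)^j.
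$$

*Averaging over directions.* The function $e^{-ij\theta}e_j(\theta)$ is a polynomial in $e^{-2i\theta}$ with constant term $\partial_\alpha^j\Pi/(j!\,\Pi)$. By Jensen's formula, the modulus of this term is at most the geometric mean of $|e_j(\theta)|$ over $\theta$. Let $U(\alpha)$ be the geometric mean of $4T_\theta(\alpha)$. Equation (C3) then implies

$$
\frac{|\partial_\alpha^j\Pi|}{\sqrt{j!}\,|\Pi|}\leq(U/2)^j.
$$

Where $U\leq1$, Eq. (C1) therefore gives $|\psi_0|\leq U\gamma$, with $\gamma=\sum_{j\geq1}2^{-j}|\psi_j|$ and $\|\gamma\|_2\leq1$.

Define $\Phi(u)=u^2$ for $u\leq1$ and $\Phi(u)=1+2\ln u$ for $u>1$. Then $|\psi_0|^2\leq\Phi(U)\,(\gamma^2+|\psi_0|^2)$ almost everywhere. For pure $\sigma$, the coherent-state resolution of the identity and the Cauchy–Schwarz inequality give

$$
\langle\psi|\sigma|\psi\rangle\leq2\int Q_\sigma\,\Phi(U)\,d^2\alpha.\tag{C4}
$$

By linearity, the same holds for mixed $\sigma$.

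The map $y\mapsto\Phi(e^y)$ is convex, so $\Phi(U)$ is at most the mean of $\Phi(4T_\theta)$ over $\theta$. On almost every line of direction $\theta$, Eq. (C2) gives

$$
\int\Phi(4T_\theta)\,dx\leq\int_0^\infty\Phi'(u)\,\frac{32d}{u}\,du=128\,d.
$$

An admissible $f\geq Q_\sigma$ satisfies $\sup f\leq\frac12\int|\partial_xf|\,dx$ on almost every such line. Integrate over parallel lines and average over $\theta$. The modulus of the directional derivative averages to $\frac2\pi|\nabla f|$, so

$$
\langle\psi|\sigma|\psi\rangle\leq\frac{256\,d}{\pi}\int|\nabla f|\,d^2\alpha.
$$

Equation (8) follows from $d<2^{k+1}$ and $512/\pi<163$.

## Appendix D: Derivation of Equations (9) and (10)

As a minimum of linear functionals, $\mathcal E$ is concave. It is invariant under Gaussian unitaries and additive on product states.

*Homodyne detection.* The average of $\mathcal E$ does not increase under homodyne detection (see Ref. [18]). We give a direct argument, as we need the statement for mixed states $\tau$.

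Write $\tau=U\tau_0U^\dagger$ with $\operatorname{Tr}\tau_0\hat N=\mathcal E(\tau)$, and let $\hat x_1$ be measured. A passive unitary can rotate any real combination of quadratures to a multiple of $\hat x_1$ without changing $\hat N$. We may therefore assume $U^\dagger\hat x_1U=c\hat x_1+c_0$ with $c\neq0$.

The quadratures $\hat{\mathbf q}$ of the other modes commute with $\hat x_1$. Hence $U^\dagger\hat{\mathbf q}U=S\hat{\mathbf q}+\mathbf u\hat x_1+\mathbf u_0$ contains no $\hat p_1$, and $S$ is symplectic. Given the result $y$, apply the Gaussian unitary

$$
\hat{\mathbf q}\mapsto S^{-1}\big(\hat{\mathbf q}-\mathbf u\,(y-c_0)/c-\mathbf u_0\big).
$$

Averaged over $y$, the resulting photon number is that of the modes other than the first in $\tau_0$. This is at most $\mathcal E(\tau)$.

*Lossy PNRD.* Let the mode $\hat a$ of a pure state $\psi$ enter a detector of efficiency $\eta$. The lost mode is $\sqrt{1-\eta}\,\hat a+\sqrt\eta\,\hat e$, with $\hat e$ in the vacuum. We define the branches by a heterodyne measurement of this mode. With a further vacuum mode $\hat b$, the measured operator is

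$$
\sqrt{1-\eta}\,\hat a+\sqrt\eta\,\hat e+\hat b^\dagger=\sqrt{1-\eta}\,(\hat a+\hat c^\dagger),\qquad
\hat c=\frac{\hat b+\sqrt\eta\,\hat e^\dagger}{\sqrt{1-\eta}}.
$$

Since $[\hat c,\hat c^\dagger]=1$, the operator $\hat c$ describes a mode. It is independent of $\psi$ and is in a thermal state $\vartheta$ with $\eta/(1-\eta)$ photons.

Let $\tau_y$ be the state of the other modes of $\psi$, conditioned on the heterodyne result $y$ but not on the photon count. The same ensemble arises from $\psi\otimes\vartheta$ by measuring $\hat a+\hat c^\dagger$, that is, by a balanced beam splitter and two homodyne detections. Therefore

$$
\mathbb E\,\mathcal E(\tau_y)\leq\mathcal E(\psi\otimes\vartheta)=\mathcal E(\psi)+\frac{\eta}{1-\eta}.
$$

The photon count decomposes $\tau_y$ into pure states, which by concavity cannot raise the average of $\mathcal E$.

*Complete setups.* Along the branches, $\mathcal E$ starts at zero. Conditioned on any history, its expectation grows by at most $\eta/(1-\eta)$ at a PNRD and does not grow at any other step. The final branches form pure-state decompositions of the conditional outputs, which proves Eq. (9).

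In a GBS-like setup with fixed random displacements, the PNRDs decompose $\tau_B$ into pure states. By concavity and Eq. (5), their average $\mathcal E$ is at most $\ell\bar n$. Later Gaussian steps do not raise it, which proves Eq. (10).

## Appendix E: Derivation of Equations (12) and (14)

Let $s=(s_1+s_2)/2$. This is a convex function of the state, and Eq. (11) gives

$$
s(\rho)\geq e^{-\pi\Delta^2/2}\geq1-\pi\Delta^2/2.\tag{E1}
$$

For a pure state $\psi$, we absorb phases into the stabilisers so that $\langle S_j\rangle=s_j$.

*Equation (12).* Let $\psi$ be a branch and $K$ an odd integer. Let $\sigma$ be the uniform mixture of the states $S_1^rS_2^l|\psi\rangle$ with $|r|,|l|\leq(K-1)/2$. In the $\alpha$-plane, these displacements form a square grid of spacing $\sqrt\pi$.

The function $e^{|\beta|^2}Q_\psi(\alpha+\beta)$ is the squared modulus of an entire function of $\bar\beta$, and hence subharmonic. This implies

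$$
\pi(1-e^{-\pi/4})\,Q_\psi(\alpha)\leq\int_{|\beta|\leq\sqrt\pi/2}Q_\psi(\alpha+\beta)\,d^2\beta.
$$

The discs around the grid points do not overlap and lie in a square $\square$ of side $K\sqrt\pi$. Thus

$$
Q_\sigma\leq f=\frac{Q_\psi*\mathbf 1_\square}{\pi(1-e^{-\pi/4})K^2}.
$$

The integral of $|\nabla(Q_\psi*\mathbf 1_\square)|$ is at most the perimeter $4K\sqrt\pi$, so $\mathcal L(\sigma)\leq4.15/K$. For $K=2706\cdot2^k+1$, Eq. (8) gives $\langle\psi|\sigma|\psi\rangle\leq1/4$.

For a lower bound, write $S_j=e^{i\theta_j}$ in the joint spectral representation, and let $A(\theta)$ be the mean of $\cos r\theta$ over $r$. From $1-\cos r\theta\leq r^2(1-\cos\theta)$ we get $0\leq1-A(\theta)\leq\frac{K^2}{12}(1-\cos\theta)$. Therefore

$$
\langle\psi|\sigma|\psi\rangle^{1/2}\geq\langle A(\theta_1)A(\theta_2)\rangle\geq\langle A(\theta_1)+A(\theta_2)-1\rangle\geq1-\frac{K^2}{6}(1-s).
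$$

Hence $1-s\geq3/K^2$ in every branch, and by convexity also for $\rho$. Equation (E1) gives $\Delta\geq\sqrt{6/\pi}/K\geq2^{-k-11}$.

*Equation (14).* Let $\psi$ be any pure state of finite energy. Its covariance matrix has determinant $\nu^2$, where $\nu=2\mathcal E(\psi)+1$. Consider the four observables $\hat x,\hat p,Y_1,Y_2$, with $Y_j=(S_j-S_j^\dagger)/2i$.

Robertson's inequality [27] states that their covariance matrix $\Gamma$ satisfies $\det\Gamma\geq\det\Xi$, where $\Xi$ has the entries $\langle[\cdot,\cdot]\rangle/2i$. Up to antisymmetry, the only nonzero entries are

$$
\Xi_{xp}=1,\qquad\Xi_{xY_2}=\sqrt\pi\,s_2,\qquad\Xi_{pY_1}=-\sqrt\pi\,s_1,
$$

so $\det\Xi=\pi^2s_1^2s_2^2$. Since $\langle Y_j^2\rangle\leq1-s_j^2$, Fischer's determinant inequality gives $\det\Gamma\leq\nu^2(1-s_1^2)(1-s_2^2)$. Hence

$$
\nu\geq\frac{\pi s_1s_2}{\sqrt{(1-s_1^2)(1-s_2^2)}}\geq\frac{\pi(2s-1)}{1-s^2}=\frac{\pi/2}{1-s}-\frac{3\pi/2}{1+s}=:h(s).
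$$

The function $h$ is non-positive for $s\leq1/2$, and increasing and convex for $s\geq1/2$. So $\max\{1,h\}$ is non-decreasing and convex. As $\nu\geq1$, Jensen's inequality applied to any decomposition of $\rho$ gives, with Eq. (E1),

$$
2\mathcal N(\rho)+1\geq\max\{1,h(e^{-u})\},\qquad u=\pi\Delta^2/2.
$$

For $u\leq\ln2$, the inequality $(1-e^{-u})^{-1}\geq1/u+1/2$ yields $h(e^{-u})\geq\Delta^{-2}-3\pi/4$. For $u>\ln2$, the last expression is negative. Equation (14) follows because $(1+3\pi/4)/2<1.7$.

## Appendix F: Derivation of Equation (13)

We take limits of large squeezing at fixed $k$. The bounded stabiliser expectations converge, so finite parameters achieve the stated bounds after enlarging $C$.

*Cat states.* Start from the wave function $e^{-x^2/4V}$, displace a vacuum ancilla by $x$ using a Gaussian two-mode gate, and count the ancilla's photons. The result $n$ multiplies the wave function by $x^ne^{-x^2/8}$, and $n\to\infty$ in probability as $V\to\infty$.

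For a positive integer $\mu$ and $b=\sqrt\pi\mu$, a feed-forward squeezing and displacement produce

$$
\chi(x)\propto(x-b)^n\,e^{-n(x-b)^2/2b^2}.
$$

On the half-line $x>b$, put $x=2b+bu/\sqrt n$. Then $\chi(x)/\chi(2b)$ tends to $e^{-u^2}$ and is bounded by $e^{-u^2/2}$. The other half is the mirror image, multiplied by $(-1)^n$.

By dominated convergence, $\chi$ approaches $[g_n(x)+(-1)^ng_n(x-2b)]/\sqrt2$ in norm, up to a global sign. Here $g_n$ is a Gaussian of vanishing width, truncated to $[-1,1]$ and normalised. For this state, $\langle S_1\rangle\to1$. Its Fourier coefficients show that $\omega=\sqrt\pi\mu p+n\pi \pmod{2\pi}$ has the density $(1+\cos\omega)/2\pi$.

*Breeding.* The signal mode starts in an $x$-squeezed vacuum. For the $j$th cat state, apply $e^{-i\hat x_j\hat p/2}$, which maps $\hat x\mapsto\hat x+\hat x_j$ and $\hat p_j\mapsto\hat p_j-\hat p$. Then measure the momentum of mode $j$, with result $y_j$.

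*Post-selected setup.* Use $k-1$ cat states with $\mu_j=2^{j-1}$ and large even $n$. For $y_j=0$, the signal wave function is convolved with each $\chi$. As $n\to\infty$, this gives $J=2^{k-1}$ equal peaks of spacing $2\sqrt\pi$.

Next, displace a strongly $x$-squeezed ancilla by an affine function $t(x)$ of the signal position, and detect two photons with the last PNRD. In the limit, this multiplies the signal by $\varphi(t)=(t^2-1)e^{-t^2/4}$. Choose $t(x)$ so that the peaks acquire the amplitudes $c_l=\varphi\big(-1+\frac{2l}{J+1}\big)$ for $l=1,\dots,J$. Then $c_0=c_{J+1}=0$, and for narrow peaks

$$
s_1\to1,\qquad1-s_2\to\frac{\sum_{l=0}^J(c_{l+1}-c_l)^2}{2\sum_lc_l^2}=O(J^{-2}).
$$

The output is continuous in the $y_j$, so a small acceptance window gives $P>0$ and $\Delta=O(2^{-k})$.

*Deterministic setup.* Draw $\mu_1,\dots,\mu_k$ independently and uniformly from $\{1,\dots,K\}$, and accept every result. The average of $S_1$ is the product of its values on the inputs, so $s_1\to1$.

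Let $\theta=\sqrt\pi p\pmod{2\pi}$ for the signal. The results determine the phases $\phi_j=\sqrt\pi\mu_jy_j+n_j\pi=\omega_j-\mu_j\theta$. The joint law of $(\theta,\boldsymbol\phi)$ converges in total variation to the one whose density, relative to the uniform measure, is

$$
\Lambda(\theta)=\prod_j\big[1+\cos(\mu_j\theta+\phi_j)\big].
$$

Let $Z$ be the mean of $\Lambda$ over $\theta$, and let $z$ be the conditional mean of $e^{i\theta}$ given $\boldsymbol\phi$ and $\boldsymbol\mu$. A final momentum displacement cancels the phase of $z$ and leaves $S_1$ unchanged. In the limit,

$$
s_2=\mathbb E|z|\geq\mathbb E|z|^2=\mathbb E\cos\delta,
$$

where $\delta=\theta-\theta'$ is the difference of two independent samples from the conditional density $\Lambda/Z$.

The function $\Lambda$ is the squared modulus of a trigonometric polynomial with at most $kK+1$ terms, so $\max\Lambda\leq(kK+1)Z$. Given $\boldsymbol\mu$, the density of $(\theta,\theta')$ therefore obeys

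$$
\overline{\Lambda(\theta)\Lambda(\theta')/Z}\leq(kK+1)\,\overline{\sqrt{\Lambda(\theta)\Lambda(\theta')}}=(kK+1)\prod_jB(\mu_j\delta).
$$

The bar denotes the uniform mean over $\boldsymbol\phi$. With $c=|\cos(\delta/2)|$,

$$
B(\delta)=\overline{|c+\cos\phi|}=\frac2\pi\Big(\sqrt{1-c^2}+c\arcsin c\Big)\leq1-\Big(1-\frac2\pi\Big)\sin^2\frac\delta2.
$$

The last step holds because $B$ is a power series in $c^2$ with non-negative coefficients, and so lies below its chord.

If $|\sin(\delta/2)|\geq10/K$, the mean of $\sin^2(\mu\delta/2)$ over $\mu$ is at least $\frac12-\frac1{2K|\sin(\delta/2)|}\geq0.45$. The mean of $B(\mu\delta)$ is then below $0.837$. For all other $\delta$, we have $1-\cos\delta\leq200/K^2$. Altogether,

$$
1-s_2\leq\frac{200}{K^2}+2(kK+1)\,0.837^k.
$$

Choose $K=2^{\lfloor k/12\rfloor}$. Since $0.837^{12}<1/8$, the right-hand side is $O(K^{-2})$, and $\Delta=O(2^{-k/12})$.

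## References

[1] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[2] H. Aghaee Rad *et al.*, Nature **638**, 912 (2025).

[3] M. V. Larsen *et al.*, Nature **642**, 587 (2025).

[4] D. Su, C. R. Myers, and K. K. Sabapathy, Phys. Rev. A **100**, 052301 (2019).

[5] K. Takase *et al.*, Phys. Rev. A **103**, 013710 (2021).

[6] H. M. Vasconcelos, L. Sanz, and S. Glancy, Opt. Lett. **35**, 3261 (2010).

[7] D. J. Weigand and B. M. Terhal, Phys. Rev. A **97**, 022341 (2018).

[8] O. Solodovnikova, U. L. Andersen, and J. S. Neergaard-Nielsen, arXiv:2508.06193.

[9] N. Budinger, U. L. Andersen, and P. van Loock, *General Photon Subtraction from a Gaussian Perspective*, arXiv:2609.34803.

[10] O. Hahn, M. Garnier, G. Ferrini, A. Ferraro, and U. Chabaud, arXiv:2410.23721.

[11] O. Hahn, R. Takagi, G. Ferrini, and H. Yamasaki, arXiv:2404.07115.

[12] F. A. Mele, S. F. E. Oliviero, V. Upreti, and U. Chabaud, arXiv:2504.19319.

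[13] M. Fernández *et al.*, arXiv:2612.10889.

[14] L. Brenner, L. Caha, X. Coiteux-Roy, and R. Koenig, arXiv:2410.19610.

[15] A. Motamedi *et al.*, arXiv:2504.10455.

[16] T. Upadhyaya, O. Hahn, U. Chabaud, and N. Koukoulekidis, arXiv:2610.37755.

[17] S. S. Jafar *et al.*, arXiv:2606.31150.

[18] K. Li, L. Turner, F. A. Mele, and G. Adesso, arXiv:2611.37180.

[19] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

[20] F. Albarelli, M. G. Genoni, M. G. A. Paris, and A. Ferraro, Phys. Rev. A **98**, 052350 (2018); R. Takagi and Q. Zhuang, Phys. Rev. A **97**, 062337 (2018).

[21] C. Markett, Anal. Math. **8**, 19 (1982); S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton University Press, 1993), Sec. 1.5.

[22] K. Duivenvoorden, B. M. Terhal, and D. Weigand, Phys. Rev. A **95**, 012305 (2017).

[23] B. C. Travaglione and G. J. Milburn, Phys. Rev. A **66**, 052322 (2002).

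[24] K. M. Svore, M. B. Hastings, and M. Freedman, Quantum Inf. Comput. **14**, 306 (2014).

[25] I. N. Bernstein, Funct. Anal. Appl. **6**, 273 (1972); D. Zeilberger, J. Comput. Appl. Math. **32**, 321 (1990).

[26] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946); P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

[27] H. P. Robertson, Phys. Rev. **46**, 794 (1934).
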